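\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title[Degenerate configurations of flags]{Higher Teichm\"uller Spaces for Degenerate Configurations of Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
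Let $G$ be a split semi-simple group and $\B$ its flag variety. Fock and Goncharov showed that the space of generic $n$-tuples of flags has positive coordinates. Its positive part, the higher Teichm\"uller space of the $n$-gon, is a cell. We extend this to tuples in which consecutive flags have arbitrary prescribed relative positions. For generic regular weights, every irreducible component of the moduli space of stable tuples of this kind is rational and contains a canonical totally positive cell, parameterized by limits of the Fock--Goncharov coordinates. These cells make the closure of the higher Teichm\"uller space in the GIT quotient of $\B^n$ into a regular CW complex homeomorphic to a closed ball. As an application, Horn's problem for generic spectra, when solvable, has totally nonnegative real solutions, and they form a closed ball. The proofs apply to all Lie types.
\end{abstract}

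\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected split semi-simple group, with adjoint form $G'$, Weyl group $W$ and flag variety $\B$. To a marked surface $S$, Fock and Goncharov \cite{FG} attach moduli spaces $\X_{G',S}$ and $\A_{G,S}$ with positive atlases. These atlases come from cluster structures. This was proved in \cite{FG} for type $A$, by Le for the other classical types and $G_2$ (see \cite{Le}), and by Goncharov and Shen \cite{GS} in general. The basic case is a disc with $n\ge3$ marked points, where $\X_{G',S}$ is the configuration space $\Conf_n\B$.

All of these charts live on the locus where consecutive flags are transverse. In this paper we study the rest of $\Conf_n\B$. For $\ww=(w_1,\dots,w_n)\in W^n$, consider the tuples $(F_0,\dots,F_{n-1})$ in which $F_{a-1}$ and $F_a$ have relative position $w_a$, where $F_n=F_0$. Up to the action of $G$ they form the space of Stokes data attached to the positive braid $w_1\cdots w_n$; see \cite{STWZ} for type $A$. If some $w_a$ is the longest element $w_0$, this space is a torus quotient of a braid variety, and braid varieties have cluster structures \cite{CGG,GLS}. We do not assume that any two of the flags are transverse.

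To obtain separated moduli spaces, fix regular dominant weights $\lambda_0,\dots,\lambda_{n-1}$. We assume throughout that they are \emph{generic}: every semistable point of $\B^n$ is stable, and the stable locus $X$ is nonempty. Let $M=X/G$ be the GIT quotient, and let $X_\ww\subset X$ be the locus with relative positions $\ww$. Write $M_{>0}\subset M$ for the higher Teichm\"uller space and $M_{\ge0}$ for its closure. Put $\ell(\ww)=\sum\ell(w_a)$. Let $\T$ be the torus of a standard positive chart, recalled in Section~\ref{chart}.

\begin{theorem}\label{main1}
Let $C$ be an irreducible component of $X_\ww$, for any $\ww\in W^n$.
\begin{enumerate}
\item The set $C_{>0}:=M_{\ge0}\cap(C/G)$ is homeomorphic to $\R^e$, where $e=\dim C/G=\ell(\ww)-\dim G$.
\item The variety $C/G$ is rational. More precisely, there is an orbit $O$ in a toric compactification of $\T$ such that the chart $\T\dashrightarrow M$ is regular along $O_{>0}$, restricts to a birational map $O\dashrightarrow C/G$, and maps $O_{>0}$ onto $C_{>0}$.
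\end{enumerate}
\end{theorem}

So every stable family of Stokes data of this kind has its own higher Teichm\"uller space. The second theorem says how these spaces fit together.

\begin{theorem}\label{main2}
The cells $C_{>0}$ form a regular CW decomposition of $M_{\ge0}$. In particular $M_{\ge0}$, and the closure of each cell, is homeomorphic to a closed ball. The cell $C_{>0}$ lies in the closure of $C'_{>0}$ if and only if $C\subset\overline{C'}$. For $C\subset X_\ww$, the cells whose closures contain $C_{>0}$ are indexed by the Bruhat interval from $\ww$ to $(w_0,\dots,w_0)$ in $W^n$.
\end{theorem}

For $G=SL_2$ this is the familiar description of the space of convex plane polygons with given side lengths \cite{KM,Pa}. For $G=SL_3$ and $n=3$, the space $M_{\ge0}$ is the interval $[0,\infty]$ of values of the triple ratio. At each endpoint, the point of one flag lies on the line of another, and the weights decide which incidence occurs. In Section~\ref{polygons} we deduce a positive form of Horn's problem for every $G$.

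Theorem~\ref{main2} is a counterpart, for moduli spaces, of the regularity theorems of total positivity. These began with a conjecture of Fomin and Shapiro \cite{FS}, and were proved by Hersh \cite{H}, by Galashin, Karp and Lam \cite{GKL}, and by Bao and He \cite{BH,BH2}. For configurations of points in projective space, see \cite{ALS}. In those settings the cells and their parameterizations were known beforehand. Here we must first show that a component has any positive points. We obtain them from the poles of a volume form.

Several ingredients are borrowed. The map from a Newton polytope onto a nonnegative part is due to Postnikov, Speyer and Williams \cite{PSW}. The description of tropical points as divisors along which a volume form has a pole is that of Gross, Hacking and Keel \cite{GHK}. The relation between Bott--Samelson fibers and the subword complexes of \cite{KnM} appears in \cite{E}, and in the positive setting in \cite{DHM}. The final induction on links, using the Poincar\'e conjecture, follows \cite{GKL}.

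The proof has four steps:
\begin{enumerate}
\item Join consecutive flags by galleries. Stability makes the resulting space smooth, with a normal crossing anticanonical divisor.
\item Use canonical bases to show that a polytope maps onto its nonnegative part, and that this part is a manifold with corners.
\item Compare two descriptions of the tropical points to show that each stratum carries exactly one face, and that this face is a ball.
\item Show that relative positions on these faces are Demazure products, and descend to $M$.
\end{enumerate}

We do not construct cluster structures on the strata. We also leave open whether $X_\ww$ can have more than one component, and what happens for singular or non-generic weights.

Section~\ref{background} fixes notation and collects the facts we quote. Section~\ref{galleries} carries out the first three steps, and Section~\ref{positions} the fourth. Section~\ref{polygons} contains the application.

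\section{Background}\label{background}

\subsection{Setup}

Fix a pinning of $G$, with opposite Borel subgroups $B=HU$ and $B^-=HU^-$, and write $y_i(t)=\exp(tf_i)\in U^-$. Let $\A=G/U$ be the space of principal flags, and put $N=\ell(w_0)$. Lusztig's semigroup $U^-_{>0}$ consists of the products $y_{i_1}(t_1)\cdots y_{i_N}(t_N)$ with all $t_k>0$, along any reduced word for $w_0$. A braid move changes such a product by a bijection of the positive parameters \cite{Lu1}.

\begin{definition}
A tuple of real flags is \emph{positive} if it is $G'(\R)$-conjugate to
$$(B^-,\ B,\ u_1B,\ u_1u_2B,\ \dots,\ u_1\cdots u_{n-2}B),\qquad u_a\in U^-_{>0}.$$
\end{definition}

Positivity is invariant under cyclic shifts \cite{FG}. We will see that positive tuples are stable, so that their image $M_{>0}$ in $M$ is defined.

Stable points have finite stabilizers. Strictly semistable points occur only for weights on finitely many hyperplanes, and the stable locus is unchanged by small perturbations of generic weights. We may therefore take the $\lambda_a$ integral. By the Kempf--Ness theorem, each stable orbit contains a zero of the moment map. A real stable orbit contains a real zero, unique up to the maximal compact subgroup \cite{RS}.

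\subsection{Relative positions}

Write $\pos(F,F')\in W$ for the relative position of two flags, and $\nn_F$ for the nilradical of the Borel subalgebra of $F$.

\begin{lemma}\label{smooth}
The map $X\times G^n\to(\B\times\B)^n$ with components $(g_aF_{a-1},g_aF_a)$ is smooth.
\end{lemma}

\begin{proof}
The conormal space to the $G$-orbit of $(F_{a-1},F_a)$ consists of the pairs $(x_a,-x_a)$ with $x_a\in\nn_{F_{a-1}}\cap\nn_{F_a}$. If such covectors pull back to zero on $X$, then all the $x_a$ are equal. Their common value lies in the Lie algebra of the stabilizer, so it vanishes.
\end{proof}

Thus $X_\ww$ is smooth of pure dimension $\ell(\ww)$, and the $X_\ww$ form a Whitney stratification, as do their real points. Schubert varieties are normal \cite{BK}. So if $\ww\le\ww'$, each component of $X_\ww$ lies in the closure of exactly one component of $X_{\ww'}$.

\subsection{Subwords and topology}

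A subword is a set of positions in a word. We write $\delta(J)$ for the Demazure product of $J$. We will use the following facts.

\begin{itemize}
\item[(F1)] A compact contractible manifold bounded by a sphere is a ball. So is a compact manifold with boundary whose interior is $\R^k$. Both follow from the topological Poincar\'e conjecture; compare \cite[Section 3]{GKL}.
\item[(F2)] A continuous semialgebraic surjection of compact sets with contractible fibers is a homotopy equivalence \cite{Sm}.
\item[(F3)] A regular CW complex is homeomorphic to the order complex of its face poset. A locally closed union of cells is homotopy equivalent to the order complex of the corresponding subposet.
\item[(F4)] The order complex of an open Bruhat interval is a sphere \cite{BW}.
\item[(F5)] If $Q$ is a reduced word and $w\le\delta(Q)$, the poset of subwords $J\subset Q$ with $\delta(J)=w$ is contractible.
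\end{itemize}

For (F5), the poset is a point if $w=\delta(Q)$. Otherwise the subword complex of $(Q,w)$ is a ball, and its interior faces are the complements of these $J$ \cite{KnM}. Now apply (F3).

\begin{lemma}\label{fiber}
Let $f:A\to A'$ be a continuous semialgebraic surjection of compact sets, where $A$ is a topological manifold with boundary. Suppose that $f$ maps the interior of $A$ homeomorphically onto a subset $A^\circ$, and maps $\partial A$ to its complement. Then $f^{-1}(x)$ is homotopy equivalent to $V\cap A^\circ$, for any small enough metric ball $V$ around $x\in A'$.
\end{lemma}

\begin{proof}
By semialgebraic triviality of the function $\operatorname{dist}(f(\cdot),x)$, the inclusion of $f^{-1}(x)$ in $f^{-1}(V)$ is a homotopy equivalence. The set $f^{-1}(V)$ is a manifold with boundary, so it is homotopy equivalent to its interior, which is $V\cap A^\circ$.
\end{proof}

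\section{Closed galleries}\label{galleries}

\subsection{The normal crossing model}

Let $\ii=\ii_1\cdots\ii_n=(i_1,\dots,i_m)$ be a concatenation of $n$ words in the simple reflections. We require $\ii_1$ and $\ii_n$ to be reduced words for $w_0$. The other words are arbitrary, and we call them and their letters \emph{inner}.

A \emph{closed gallery} of type $\ii$ is a sequence of flags $B_0,\dots,B_m=B_0$ with $\pos(B_{k-1},B_k)\in\{1,s_{i_k}\}$. The letter $k$ is \emph{off} if $B_{k-1}=B_k$, and \emph{on} otherwise. Let $F_a$ be the flag reached at the end of $\ii_a$. Let $Z=Z_\ii$ be the space of closed galleries with $(F_0,\dots,F_{n-1})\in X$, and assume that it is nonempty. Let $D_k\subset Z$ be the locus where the letter $k$ is off, and put $D=\sum D_k$.

\begin{prop}\label{snc}
The space $Z$ is smooth and irreducible of dimension $m$. The divisor $D$ has simple normal crossings, and $K_Z(D)$ has a $G$-invariant generator $\Omega$.
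\end{prop}

\begin{proof}
Without the condition $B_m=B_0$, galleries form a Bott--Samelson bundle over $\B$. On it the $D_k$ cross normally, and each intersection of them is the Bott--Samelson bundle of a subword. Its canonical class is $-D-\rho^{(0)}-\rho^{(m)}$, where $\rho^{(k)}$ is the pullback of $-K_\B/2$ from the $k$-th flag \cite[Section 2.2]{BK}.

Consider the map $(B_0,B_m)$ from one of these intersections to $\B\times\B$, at a closed gallery with $\bigcap_k\nn_{B_k}=0$. For each letter $k$ of the subword, we may move $B_k,\dots,B_m$ by the parabolic subgroup of type $i_k$ containing $B_{k-1}$ and $B_k$. The Borel subalgebras of the $B_k$ span $\mathfrak g$, so the map is transverse to the diagonal. This gives smoothness, the dimension and the normal crossings. The normal bundle of the diagonal has determinant $2\rho^{(0)}$, so adjunction gives $\Omega$. All of this holds wherever $\bigcap_k\nn_{B_k}=0$, and in particular on $Z$.

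If all letters are on, the gallery is determined by $F_0$ and its inner part, subject only to open conditions. Hence $Z\setminus D$ is irreducible, and so is $Z$.
\end{proof}

A \emph{stratum} of $Z$ is an irreducible component of an intersection $\bigcap_{k\in I}D_k$. The subword complementary to $I$ is its \emph{label}. Distinct strata with the same label are disjoint.

Give every $B_k$ a regular dominant weight, and then add a very large multiple of $\lambda_a$ at each $F_a$. Call the result $\mu=(\mu_k)$. A tuple in $\B^m$ is $\mu$-semistable if and only if it is $\mu$-stable, if and only if $(F_a)\in X$. So $Y=Z/G$ is a normal projective variety, of dimension $d=m-\dim G$.

\subsection{The positive chart}\label{chart}

Attach a parameter $t_k\in\C^*$ to each inner letter. Put $F_0=B^-$ and
$$B_k=y_{i_{N+1}}(t_{N+1})\cdots y_{i_k}(t_k)B\qquad(N\le k\le m-N).$$
Both $B_N$ and $B_{m-N}$ are transverse to $B^-$. So there is a unique way to complete this to a closed gallery, and all its letters are on. Up to $G$, these are exactly the galleries with all letters on in which $B_N,\dots,B_{m-N}$ are transverse to $F_0$.

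The torus $H$ rescales the $t_k$ by simple roots. Every simple root occurs, because generic stabilizers are finite. The quotient is a torus $\T$ of dimension $d$, birational to $Y$. When all the $\ii_a$ are reduced words for $w_0$, this is the standard chart of the introduction, and $\T_{>0}$ parameterizes the positive configurations.

We need a lift of this gallery to $\A^m$. Give each letter of $\ii_1$ and $\ii_n$ the parameter $t_k=\tau^2$. Put $h_k=y_{i_1}(t_1)\cdots y_{i_k}(t_k)$, fix a real lift $\overline w_0$ of $w_0$, and consider
\begin{equation}\label{tuple}
(\overline w_0U,\ h_1U,\ \dots,\ h_{m-1}U).
\end{equation}
A product of elements $y_i(\pm\tau^2)$ along a reduced word for $w$ has the form $a^{-1}ca$, with $a=(2\rho^\vee)(\tau)$ and $c\in BwB$ independent of $\tau$. As $\tau\to\infty$, conjugation by $a^{-1}$ contracts $U$, so $a^{-1}caB$ tends to $wB$.

Now translate \eqref{tuple} by $h_N^{-1}$, which fixes $\overline w_0U$, and rescale each entry by a suitable cocharacter of $H$ evaluated at $\tau$. By the previous paragraph the result has a limit $A(t)\in\A^m$ as $\tau\to\infty$. This limit lifts our gallery, and it is real for real $t$. Its entries with $N\le k\le m-N$ are $y_{i_{N+1}}(t_{N+1})\cdots y_{i_k}(t_k)U$.

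\subsection{The functions}

Write $G=\widetilde G^{\sigma}$, where $\widetilde G$ is simply connected and simply laced, and $\sigma$ is a pinned automorphism whose orbits on simple roots consist of orthogonal roots. Each $y_i(t)$ is then a product of elements $y_j(t)$ of $\widetilde G$. We view $\A$ inside the principal flag variety $\widetilde\A$ of $\widetilde G$.

\begin{prop}\label{positive}
The ring $\C[\widetilde\A^m]^{\widetilde G}$ has a homogeneous basis whose elements $f$ are \emph{positive}, in the sense that $f(A(t))$ is a polynomial in $t$ with nonnegative coefficients.
\end{prop}

\begin{proof}
The limit defining $A(t)$ extracts the coefficient of one power of $\tau$. So it suffices to treat the tuples \eqref{tuple}, and we work in $\widetilde G$. An invariant of weights $(\nu_0,\dots,\nu_{m-1})$ amounts to a functional $\xi$ on $V=V_{\nu_1}\otimes\cdots\otimes V_{\nu_{m-1}}$ that is supported in weight $\nu=-w_0\nu_0$ and vanishes on $\sum f_iV$. If $v_k$ are the highest weight vectors, its value on \eqref{tuple} is
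$$\xi\Big(y_{i_1}(t_1)\big(v_1\otimes y_{i_2}(t_2)(v_2\otimes\cdots)\big)\Big).$$

We use Lusztig's canonical basis of a tensor product at $q=1$, with the factors ordered so that tensoring with the next highest weight vector takes basis vectors to basis vectors \cite[27.3]{Lu2}. In simply laced type, the $f_i$ act in this basis by matrices with nonnegative entries \cite{Zh,We}. So the argument of $\xi$ has nonnegative polynomial coordinates.

In weight $\nu$, the space $\sum f_iV$ agrees with the sum of the isotypic components of highest weight greater than $\nu$. That sum is spanned by basis vectors \cite[27.1.8]{Lu2}. Hence the possible $\xi$ have a basis of coordinate functionals.
\end{proof}

Let $\tilde\mu$ be the $\sigma$-invariant rational weights of $\widetilde G$ that restrict to $\mu$. They are regular dominant. A zero of the moment map for $G$ is also one for $\widetilde G$, so points of $Z$ are $\tilde\mu$-polystable. Hence, for sufficiently divisible even $c$, the positive invariants $f_1,\dots,f_p$ of weight $c\tilde\mu$ have no common zero on $Z$. They are sections of an ample line bundle on $Y$, so they define a finite map $Y\to\mathbb P^{p-1}$.

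Put $f=\sum f_j$. The chart is dense, so $f(A(t))$ is a nonzero polynomial, and it is positive for $t>0$. Thus the galleries with $t>0$ lie in $Z$. In particular positive tuples are stable. Let $Y_{\ge0}$ be the closure of $\T_{>0}$ in $Y(\C)$.

To keep track of signs, let $\widehat Z$ be the space of real galleries in $Z$ together with a lift of each flag to $G(\R)/H_{>0}U(\R)$. The group $G(\R)$ acts properly on $\widehat Z$. It acts freely, since $H_{>0}U(\R)$ has no torsion. The quotient $\widehat Y$ is a smooth manifold, and it is compact because each orbit meets the zero set of the moment map. The lifts $A(t)$ embed $\T_{>0}$ in $\widehat Y$ as an open set. Call its closure $\widehat Y_{\ge0}$. Define $\widehat M$ and $\widehat M_{\ge0}$ in the same way, using only the flags $F_a$.

\begin{lemma}\label{inject}
The maps $\widehat Y_{\ge0}\to Y$ and $\widehat M_{\ge0}\to M$ are injective. Hence they are homeomorphisms onto the closures of the images of $\T_{>0}$.
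\end{lemma}

\begin{proof}
Let $A,A'$ be real tuples of principal flags representing two points with the same image. Then $A'=gAh$, with $g\in G(\C)$ and $h$ a tuple of elements of $H(\C)$. After rescaling $A'$ by positive elements of the torus, we may assume that $h$ is unitary. Each positive invariant is nonnegative at $A$ and at $A'$, and the two values have the same absolute value. So all $\widetilde G$-invariants agree at $A$ and $A'$.

View a principal flag as a tuple of vectors in the fundamental representations of $\widetilde G$. Move the underlying flags to a zero of the moment map, and rescale these vectors so that their squared norms are the coefficients of the weights. The linear moment map then vanishes. Thus the $\widetilde G$-orbits of $A$ and $A'$ are closed, and so they coincide. The stabilizer of $A$ is reductive and unipotent, hence trivial. The unique element carrying $A$ to $A'$ is therefore real and fixed by $\sigma$, that is, it lies in $G(\R)$.
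\end{proof}

From now on we identify $\widehat Y_{\ge0}$ with $Y_{\ge0}$.

Next we write equations for the $D_k$. Let $gU$ and $g'U$ lift $B_{k-1}$ and $B_k$, and let $\omega$ be the fundamental weight indexed by $i_k$. Let $z_k$ be the coefficient of $f_{i_k}v_\omega$ in $g^{-1}g'v_\omega$. This is a $G$-invariant function of the lifted gallery, homogeneous of some weight $\kappa_k$, and it is a reduced equation for $D_k$. On $A(t)$ it equals $t_k$ if the letter is inner, and it is a nonzero constant otherwise.

We may choose $\mu$ so that each $\mu-\kappa_k$ has the properties we required of $\mu$. Let $f^{(k)}$ be the analogue of $f$ for $\mu-\kappa_k$, with the same $c$, and put
$$\varphi_k=z_k^{\,c}\,f^{(k)}/f\ \in\ \C(Y).$$
On $\widehat Y_{\ge0}$ the summands of $f$ are nonnegative and not all zero, and the same holds for $f^{(k)}$. So $\varphi_k$ is regular near $Y_{\ge0}$, and there its divisor on $Z$ is $cD_k$. On $\T$ it is a ratio of polynomials with nonnegative coefficients.

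\subsection{Tropical points}

Let $\T(\R^t)\cong\R^d$ be the real cocharacter space of $\T$. Its elements are the monomial valuations of $\C(\T)=\C(Y)$. Choose a projective fan in $\T(\R^t)$ that refines the normal fans of the Newton polytopes of $f$, of the nonzero $f_j$, and of the $f^{(k)}$. The nonnegative part $P$ of its toric variety is homeomorphic to a polytope. Its open faces $P_\gamma$ are the positive parts of the orbits $O_\gamma$, where $\gamma$ runs over the cones of the fan.

The functions $f_j/f$ are regular on a Zariski neighborhood of $P$, since no cancellation occurs in $f$. The map $Y\to\mathbb P^{p-1}$ is finite and the toric variety is normal. Therefore the rational map to $Y$ is regular on the same neighborhood. It restricts to a continuous semialgebraic surjection
$$r:P\to Y_{\ge0}.$$

Let $v$ lie in the relative interior of $\gamma$. Then $v(\varphi_k)\ge0$. If $v(\varphi_k)>0$, then $\varphi_k$ vanishes on $P_\gamma$. If $v(\varphi_k)=0$, then $\varphi_k$ restricts to a ratio of positive polynomials, and has no zero on $P_\gamma$. So the same letters are off at all points of $r(P_\gamma)$. Let $E(\gamma)$ be the smallest stratum whose image in $Y$ contains $r(P_\gamma)$.

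Let $\Sigma$ be the cone complex of $(Z,D)$. It has one cone $\Sigma_E=\R_{\ge0}^I$ for each component $E$ of each $\bigcap_{k\in I}D_k$. For $v$ in the relative interior of $\gamma$, define
$$\Phi(v)=\big(v(\varphi_k)/c\big)_k\ \in\ \Sigma_{E(\gamma)}.$$
This gives a continuous map $\Phi:\T(\R^t)\to\Sigma$. It is rational and linear on each cone, and it takes the relative interior of $\gamma$ into that of $\Sigma_{E(\gamma)}$.

\begin{prop}\label{tropical}
The map $\Phi$ is a piecewise linear homeomorphism. The valuation $v$ is the restriction to $\C(Y)$ of the monomial valuation on $(Z,D)$ with weights $\Phi(v)$.
\end{prop}

\begin{proof}
Contracting $\Omega$ with a generator of $\bigwedge^{\rm top}\mathfrak g$ gives a rational top form $\eta$ on $Y$. By Luna's slice theorem, $Y$ is \'etale locally the quotient of a smooth slice $S\subset Z$ by a finite group. The divisor $D\cap S$ has normal crossings, and $\eta$ pulls back to a generator of $K_S(D\cap S)$.

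Such a generator has at most a simple pole along any divisor over $S$. It has a pole exactly along the divisors that are monomial at a stratum \cite[Chapter 2]{Ko}. In a finite extension, the number $1+\operatorname{ord}\eta$ is multiplied by the ramification index. Since $Y$ is complete, we conclude that $\eta$ has at most a simple pole along any divisor over $Y$, and that the divisors with a pole are the restrictions of the monomial ones on $(Z,D)$. The stratum and the weights are recovered from the center of the valuation and its values on equations of the $D_k$. So the nonzero rational points of $\Sigma$ correspond bijectively to the positive rational multiples of divisorial valuations along which $\eta$ has a pole.

Every gallery in the chart contains $B^-$ and $B$, so it satisfies $\bigcap\nn_{B_k}=0$. By the proof of Proposition~\ref{snc}, $\eta$ is regular and nowhere zero on $\T$. It is therefore a character times an invariant form. A nontrivial character would give a pole of order at least two along some toric divisor, so $\eta$ is invariant. The divisors along which an invariant form has a pole are exactly the toric ones.

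Thus $\Phi$ is bijective on rational points, and the second claim holds at those points. Since $\Phi$ is rational and piecewise linear, it is bijective. The second claim extends to all $v$ by continuity.
\end{proof}

\subsection{The faces}

For a stratum $E$, put $E_{\ge0}=Y_{\ge0}\cap(E/G)$. Let $E_{>0}$ be the part of $E_{\ge0}$ that lies in no smaller stratum.

\begin{theorem}\label{faces}
The set $Y_{\ge0}$ is a submanifold with corners of $\widehat Y$, with boundary on $D$. For every stratum $E$, the set $E_{\ge0}$ is a closed ball of dimension $\dim E/G$ with interior $E_{>0}$. Moreover, there is a cone $\gamma$ such that $O_\gamma\dashrightarrow E/G$ is birational and $r(P_\gamma)=E_{>0}$.
\end{theorem}

\begin{proof}
Since $\Phi(v)\ne0$ for $v\ne0$, the map $r$ takes $\partial P$ into $D/G$. So $\T_{>0}$ is open and closed in the complement of $D$ in $\widehat Y$. Near a point of $\widehat Y$, this complement is a union of orthants, distinguished by the signs of the $z_k$. These signs are constant on $\T_{>0}$. Hence $Y_{\ge0}$ is locally a single closed orthant. This proves the first claim, and shows that each $E_{\ge0}$ is a compact manifold with corners, possibly empty or disconnected.

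By Lemma~\ref{fiber}, the fibers of $r$ are contractible. By (F2), $E_{\ge0}$ is homotopy equivalent to $r^{-1}(E_{\ge0})$. For $E=Z$ this is $P$. Otherwise it is the subcomplex of $\partial P$ made of the $P_\gamma$ with $E(\gamma)\subset E$. By (F3), applied to $\partial P$ and to the fan, it is homotopy equivalent to the union of the relative interiors of these cones $\gamma$. That union is the preimage under $\Phi$ of the open star of $\Sigma_E$, so it is contractible. Thus $E_{\ge0}$ is nonempty and contractible.

By induction on dimension, the boundary of $E_{\ge0}$ is a regular CW complex whose cells are indexed by the strata strictly contained in $E$. By (F3) it is homeomorphic to the link of $\Sigma_E$ in $\Sigma$. This link is a sphere, because $\Sigma$ is piecewise linearly homeomorphic to $\R^d$. So $E_{\ge0}$ is a ball by (F1).

Finally, choose $\gamma$ with $E(\gamma)=E$ and $\dim\gamma=\dim\Sigma_E$. Take $v\in\gamma$ such that the coordinates of $\Phi(v)$ in $\Sigma_E$ are linearly independent over $\Q$. The residue field of $v$ is $\C(O_\gamma)$. That of the monomial valuation $\Phi(v)$ on $\C(Z)$ is $\C(E)$. Hence $\C(E/G)\subset\C(O_\gamma)\subset\C(E)^G$, and $O_\gamma\dashrightarrow E/G$ is birational. Larger cones than $\gamma$ go to smaller strata, so $P_\gamma\to E_{>0}$ is proper. It is a generically injective semialgebraic map between connected manifolds of the same dimension. It therefore has degree one modulo $2$, and is surjective.
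\end{proof}

\section{Relative positions of nonnegative flags}\label{positions}

\subsection{Demazure products}

In an arbitrary real gallery, a step can undo an earlier one. We show that this does not happen between consecutive $F_a$ on $Y_{\ge0}$. This is the reason for allowing arbitrary inner words.

\begin{lemma}\label{delete}
Let $\ii'$ be obtained from $\ii$ by deleting an inner letter $k$, and suppose that $D_k\ne\emptyset$. Repeating a lifted flag identifies $\widehat Y_{\ge0}$ for $\ii'$ with the part of $\widehat Y_{\ge0}$ for $\ii$ on which $k$ is off.
\end{lemma}

\begin{proof}
Letting $t_k\to0$ gives one inclusion. The divisor $D_k\cong Z_{\ii'}$ is irreducible, so $(D_k)_{>0}$ is connected by Theorem~\ref{faces}. By the same theorem for $\ii'$, the positive chart for $\ii'$ is open and closed in it. So they are equal, and we take closures.
\end{proof}

\begin{prop}\label{demazure}
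At any point of $Y_{\ge0}$, and for any inner word $\ii_a$, the position $\pos(F_{a-1},F_a)$ is the Demazure product of the letters of $\ii_a$ that are on.
\end{prop}

\begin{proof}
We use induction on the length of $\ii_a$. By Lemma~\ref{delete} we may assume that all its letters are on. The claim is clear if $\ii_a$ is reduced.

If two words differ by a braid move, the open sets of galleries on which the letters involved are on are canonically isomorphic. By \cite{Lu1}, the isomorphism matches the positive charts, and hence their closures in these open sets. Braid moves preserve Demazure products. By Tits' solution of the word problem, we may therefore assume that $\ii_a$ contains two equal consecutive letters $i_k=i_{k+1}$.

Forgetting the lifted flag $B_k$ merges these two letters. It takes the positive chart to the positive chart, with new parameter $t_k+t_{k+1}$. So it preserves nonnegative parts. By induction, it is enough to show that the merged letter is on.

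Let $v_{k-1},v_k,v_{k+1}$ be the vectors that the three lifted flags determine, up to positive scalars, in the fundamental representation indexed by $i_k$. On the positive chart, $v_{k-1}\wedge v_k$ and $v_k\wedge v_{k+1}$ are positive multiples of each other. At our point both are nonzero, so the same holds there. If the merged letter were off, Lemma~\ref{delete} would make $v_{k+1}$ a positive multiple of $v_{k-1}$. The two bivectors would then be negative multiples of each other, a contradiction.
\end{proof}

For the rest of this section, every $\ii_a$ is a reduced word for $w_0$. We view $\ii$ as a reduced word for the longest element of $W^n$, so that $\delta(J)\in W^n$ for a subword $J$. Now $Y_{\ge0}$ is the closure of the set of galleries through positive tuples. This description is invariant under cyclic shifts, so Proposition~\ref{demazure} holds for all $a$, including $a=1$ and $a=n$.

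\subsection{The cells}

Let $q:Y_{\ge0}\to M_{\ge0}$ be the projection. We identify $M_{\ge0}$ with $\widehat M_{\ge0}$. The manifold $\widehat M$ has a Whitney stratification by the connected components of the loci with fixed relative positions. We call these components \emph{pieces}.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $J$ be a subword with $\delta(J)=\ww$. The product of the Bott--Samelson bundles of $J$ is irreducible, and maps onto the closure of the $G^n$-orbit in $(\B\times\B)^n$ indexed by $\ww$. That orbit has connected stabilizers, so the fibers over it are irreducible. By smooth base change (Lemma~\ref{smooth}), the strata of $Z$ with label $J$ correspond bijectively to the components of $X_\ww$. Write $E(J,C)$ for the stratum that dominates $C$.

By Proposition~\ref{demazure}, $q^{-1}(C_{>0})$ is the union of the faces $E(J,C)_{>0}$ with $\delta(J)=\ww$. Each such face is connected, so it lies over a single piece.

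Over a piece, $\widehat Y\to\widehat M$ is a fiber bundle with local trivializations that preserve which letters are on. Indeed, each pair $(F_{a-1},F_a)$ moves in a single $G(\R)$-orbit there. The face $E(J,C)_{>0}$ is a connected component of the locus in $\widehat Y$ where exactly the letters of $J$ are on. So it is a subbundle, and it maps onto its piece.

If $J_1\subset J_2$ both have Demazure product $\ww$, then $E(J_1,C)\subset E(J_2,C)$. The first face is then in the closure of the second, so they lie over the same piece. By (F5), all the faces lie over one piece, and this piece is $C_{>0}$.

Now take $J$ reduced. A gallery with exactly the letters of $J$ on is determined by the flags $F_a$. So $E(J,C)\to\overline C$ is birational, and $E(J,C)_{>0}\to C_{>0}$ is a homeomorphism. Both claims follow from Theorem~\ref{faces}.
\end{proof}

\subsection{The closures}

Let $C$ be a component of $X_\ww$ and let $\ww'>\ww$. Let $C'$ be the unique component of $X_{\ww'}$ whose closure contains $C$.

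\begin{lemma}\label{local}
For $x\in C_{>0}$ and a small ball $V$ around $x$, the set $V\cap C'_{>0}$ is nonempty and contractible.
\end{lemma}

\begin{proof}
Choose a reduced subword $J'$ for $\ww'$, and put $E=E(J',C')$. The map $q$ takes the ball $E_{\ge0}$ onto the closure of $C'_{>0}$, and it satisfies the hypotheses of Lemma~\ref{fiber}. So we must show that its fiber over $x$ is nonempty and contractible.

By the uniqueness of $C'$, the part of $E_{\ge0}$ over $C_{>0}$ is the union of the cells $E(J,C)_{>0}$ with $J\subset J'$ and $\delta(J)=\ww$. This union is nonempty and contractible by (F3) and (F5). By the previous proof it is a fiber bundle over the contractible space $C_{>0}$. Hence its fibers are contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Lemma~\ref{local} gives the closure relations. It remains to show that the closure of each cell is a ball with that cell as its interior.

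Keep the notation above. By the local structure of Whitney stratifications \cite[Part I, Chapter 1]{GM}, the closure of $C'_{>0}$ is homeomorphic near $x$ to the product of a Euclidean space and the cone on a compact link $L(\ww,\ww')$. This link has one smooth stratum $L^\circ(\ww,\ww'')$ for each $\ww<\ww''\le\ww'$. Along that stratum, it is locally the product of a Euclidean space and the cone on $L(\ww'',\ww')$. By Lemma~\ref{local}, each $L^\circ(\ww,\ww'')$ is contractible.

We show by induction on $\ell(\ww')-\ell(\ww)$ that $L(\ww,\ww')$ is a closed ball with interior $L^\circ(\ww,\ww')$. If the difference is one, the link is a contractible finite set, hence a point. In general, the induction hypothesis and the local product structure make the link a compact manifold with boundary, with interior $L^\circ(\ww,\ww')$. So it is contractible. Its boundary is a regular CW complex with closed cells $L(\ww,\ww'')$, and the face poset is the open Bruhat interval $(\ww,\ww')$. The boundary is a sphere by (F3) and (F4), and the link is a ball by (F1).

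It follows that the closure of $C'_{>0}$ is a compact manifold with boundary, with interior $C'_{>0}$. By Theorem~\ref{main1} and (F1), it is a closed ball.
\end{proof}

\begin{rmk}
The vertices of $M_{\ge0}$ are the stable configurations with $\ell(\ww)=\dim G$, which are rigid for their relative positions. By Theorem~\ref{main1}, every such complex configuration is conjugate to a real one, and that real configuration is a limit of positive ones. By Theorem~\ref{main2}, the closure of every component of every $X_\ww$ contains such a configuration.
\end{rmk}

\section{Convex polygons}\label{polygons}

Let $\mathfrak g(\R)=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and let $K\subset G'(\R)$ be the corresponding maximal compact subgroup. Identify weights with elements of the split Cartan subalgebra in $\mathfrak p$. A regular element of $\mathfrak p$ determines a real flag, the sum of its nonnegative eigenspaces in $\mathfrak g$.

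\begin{definition}
A \emph{polygon} with side lengths $(\lambda_a)$ is a tuple of elements $p_a\in K\cdot\lambda_a$ with $\sum p_a=0$. It is \emph{convex} if its tuple of flags is a limit of positive tuples.
\end{definition}

Polygons exist exactly when the side lengths satisfy the generalized Horn inequalities \cite{KLM}.

\begin{cor}
Suppose that the regular real side lengths $(\lambda_a)$ are generic and that a polygon with these side lengths exists. Then convex polygons with these side lengths exist. Modulo $K$, they form a closed ball of dimension $n\ell(w_0)-\dim G$, with the regular CW structure of Theorem~\ref{main2}.
\end{cor}

\begin{proof}
The flags of a polygon are a zero of the moment map, so they are semistable, hence stable. This gives a continuous map from the compact space of convex polygons modulo $K$ to $M_{\ge0}$.

Every point of $M_{\ge0}$ comes from $\widehat M_{\ge0}$, so it is represented by a real stable limit of positive tuples. Conversely, any such limit is $G'(\R)$-conjugate to one that lifts to $\widehat M_{\ge0}$, since the image of $G(\R)$ has finite index in $G'(\R)$ and each tuple has finitely many lifts. By Lemma~\ref{inject}, the representative is unique up to $G'(\R)$. Its real orbit contains a zero of the moment map, unique up to $K$. So our map is bijective, and therefore a homeomorphism.
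\end{proof}

For $G=SL_r$ the corollary concerns traceless real symmetric $r\times r$ matrices with prescribed generic spectra and sum zero. If there is any solution, there is one whose eigenflags form a positive tuple. Modulo $O(r)$, the closure of the set of such solutions is a ball of dimension $(n-2)\binom r2-(r-1)$.

\begin{thebibliography}{STWZ}

\bibitem[ALS]{ALS} N. Arkani-Hamed, T. Lam, M. Spradlin, \emph{Positive configuration space}, Comm. Math. Phys. 384 (2021).

\bibitem[BH1]{BH} H. Bao, X. He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, Invent. Math. 237 (2024).

\bibitem[BH2]{BH2} H. Bao, X. He, \emph{Total positivity in twisted product of flag varieties}, preprint, 2022.

\bibitem[BW]{BW} A. Bj\"orner, M. Wachs, \emph{Bruhat order of Coxeter groups and shellability}, Adv. Math. 43 (1982).

\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

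\bibitem[C+]{CGG} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen, J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).

\bibitem[DHM]{DHM} J. Davis, P. Hersh, E. Miller, \emph{Fibers of maps to totally nonnegative spaces}, preprint, 2019.

\bibitem[E]{E} L. Escobar, \emph{Brick manifolds and toric varieties of brick polytopes}, Electron. J. Combin. 23 (2016).

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FS]{FS} S. Fomin, M. Shapiro, \emph{Stratified spaces formed by totally positive varieties}, Michigan Math. J. 48 (2000).

\bibitem[GKL]{GKL} P. Galashin, S. Karp, T. Lam, \emph{Regularity theorem for totally nonnegative flag varieties}, J. Amer. Math. Soc. 35 (2022).

\bibitem[GLS]{GLS} P. Galashin, T. Lam, M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, preprint, 2023.

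\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem[H]{H} P. Hersh, \emph{Regular cell complexes in total positivity}, Invent. Math. 197 (2014).

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb, J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009).

\bibitem[KM]{KM} M. Kapovich, J. Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. 42 (1995).

\bibitem[KnM]{KnM} A. Knutson, E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).

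\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Le]{Le} I. Le, \emph{An approach to higher Teichm\"uller spaces for classical groups}, arXiv preprint, 2016.

\bibitem[Lu1]{Lu1} G. Lusztig, \emph{Total positivity in reductive groups}, in Lie theory and geometry, Birkh\"auser, 1994.

\bibitem[Lu2]{Lu2} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Pa]{Pa} G. Panina, \emph{Moduli space of a planar polygonal linkage: a combinatorial description}, Arnold Math. J. 3 (2017).

\bibitem[PSW]{PSW} A. Postnikov, D. Speyer, L. Williams, \emph{Matching polytopes, toric geometry, and the totally non-negative Grassmannian}, J. Algebraic Combin. 30 (2009).

\bibitem[RS]{RS} R. Richardson, P. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).

\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams, E. Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. 168 (2019).

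\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957).

\bibitem[We]{We} B. Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. 151 (2015).

\bibitem[Zh]{Zh} H. Zheng, \emph{Categorification of integrable representations of quantum groups}, Acta Math. Sin. (Engl. Ser.) 30 (2014).

\end{thebibliography}

\end{document}
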